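\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\bA{{\bf A}}
\def\E{\mathbb{E}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}

\begin{document}

\title{On nilspace factors of ultra product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Szegedy's paper \emph{On higher order Fourier analysis}. It says that a bounded measurable function on an ultra product of compact abelian groups is measurable in a strong $k$-step nilspace factor, up to an error with zero $U_{k+1}$ norm. We work with the shift invariant algebra generated by all corner convolutions and show that the group acts distally on its spectrum. The proof needs no spaces of couplings, no calculus of conditionally independent $\sigma$-algebras and no higher order characters.
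\end{abstract}

\tableofcontents

\section{Introduction}

Higher order Fourier analysis studies the structures that are detected by the uniformity norms of Gowers \cite{Gow}. On arbitrary compact abelian groups these structures were described by Szegedy \cite{Sz} in terms of the nilspaces introduced in \cite{ACS}. The regularity lemmas, inverse theorems and limit theorems of \cite{Sz} are deduced from one exact statement on ultra product groups, which is called the main theorem there. To prove it one has to find a compact factor of the group with three properties:

\medskip

\noindent{1.)~}{\it The last vertex of a $(k+1)$-dimensional cube is determined by the others.}

\noindent{2.)~}{\it Every corner can be completed to a cube.}

\noindent{3.)~}{\it The image of a random cube has the Haar distribution.}

\medskip

\noindent The purpose of this paper is to obtain these properties by a simpler argument.

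We begin with the definitions. Let $[n]=\{1,\dots,n\}$. We identify the vertices of $\{0,1\}^n$ with the sets $v\subseteq[n]$ and write $h_v=\sum_{i\in v}h_i$. A {\bf cube} in an abelian group $A$ is a map $v\mapsto x+h_v$, where $x\in A$ is the {\bf root} and $h_1,\dots,h_n\in A$ are the {\bf sides}. These maps form a group $C^n(A)\cong A^{n+1}$.

Throughout, $\bA$ is the ultra product of compact, second countable, Hausdorff abelian groups $A_i$ along a non principal ultra filter $\omega$. It carries a probability measure and a $\sigma$-topology, both recalled in chapter \ref{ultra}. With $\mathcal{C}$ denoting complex conjugation, the Gowers seminorms are given by
$$\|f\|_{U_n}^{2^n}=\E_{x,h}\prod_{v\subseteq[n]}\mathcal{C}^{|v|}f(x+h_v).$$

\begin{definition}[Nilspaces]
Let $N$ be a set with distinguished sets of cubes $C^m(N)\subseteq N^{\{0,1\}^m}$, $m\geq0$. An {\bf $m$-corner} is an $N$-valued map on the vertices $v\neq[m]$ which is a cube on each face $\{v:i\notin v\}$. We call $N$ a {\bf $k$-step nilspace} if the following hold.
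\begin{enumerate}
\item If $c\in C^m(N)$ and $\psi:\{0,1\}^l\to\{0,1\}^m$ extends to an affine map $\mathbb{Z}^l\to\mathbb{Z}^m$, then $c\circ\psi\in C^l(N)$.
\item $C^1(N)=N^2$.
\item Every $m$-corner extends to a cube, and for $m=k+1$ it does so uniquely.
\end{enumerate}
It is {\bf compact} if $N$ is a compact metrizable space and every $C^m(N)$ is closed.
\end{definition}

A {\bf $k$-step nilspace factor} of $\bA$ is a continuous surjection $\gamma:\bA\to N$ such that the sets $C^m(N)=\{\gamma\circ c:c\in C^m(\bA)\}$ make $N$ a compact $k$-step nilspace. A {\bf strong} factor is one that takes random cubes to Haar random cubes. In \cite{Sz} this is expressed by four equivalent conditions. We list them in chapter \ref{strong} and verify all four.

\begin{theorem}[Main theorem of \cite{Sz}]\label{main}
For every $k\geq0$ and every bounded measurable $f:\bA\to\mathbb{C}$ there are a strong $k$-step nilspace factor $\gamma:\bA\to N$ and a bounded Borel function $g:N\to\mathbb{C}$ with $\|f-g\circ\gamma\|_{U_{k+1}}=0$.
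\end{theorem}

The proof in \cite{Sz} first passes to a separable $\sigma$-algebra, and then builds $N$ inside a space of couplings. Candela and Szegedy \cite{CS1} developed this method into a structure theorem for abstract cubic couplings. In \cite{CS2} they applied it to ultra products, together with a stability theorem for morphisms. Their inverse theorem is an input to the recent proof of the Jamneshan--Tao conjecture \cite{CGS}. For Host--Kra factors of actions of finitely generated abelian groups, Gutman and Lian \cite{GL} construct nilspace models from abelian group extensions and cocycles. Jamneshan and Tao \cite{JT} show how to transfer ergodic structure theorems to ultra products.

We postpone the passage to a separable factor until the structure is known. Up to that point we may translate by every element of $\bA$. This simplifies each of the three tasks.

\medskip

\noindent{1.)~}{\it The first property becomes an approximation statement in an algebra of functions, proved by one induction on the dimension.}

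\noindent{2.)~}{\it The action of $\bA$ on the spectrum of this algebra is distal. This gives the completion of corners, and it also turns ``almost every cube'' into ``every cube''. It replaces the study of supports in \cite[chapters 4.5--4.7]{Sz}.}

\noindent{3.)~}{\it The Haar measure is identified by moving the root of a cube and taking finite differences. This replaces the use of higher order dual groups in \cite[chapters 3.5--3.6]{Sz}.}

\medskip

No result of \cite{Sz,CS1,CS2} is used. We take from the literature the basic properties of ultra product measures, the Gowers--Cauchy--Schwarz inequality, the existence of idempotents in compact semigroups, and the bundle structure of compact nilspaces. The last of these is needed to define the Haar measure, and we use it only after $N$ is known to be a nilspace. Since the argument relies on translations, it does not give the more general theorem of \cite{CS1}.

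\bigskip

\noindent{\bf Remark:}~~{\it Several ingredients have earlier sources. Convolutions are the dual functions of Host and Kra \cite{HK}, and chapters \ref{alg} and \ref{approx} reprove elementary facts from \cite{Sz}. The choice of sub-cubes in lemmas \ref{rooted} and \ref{ae}, and the idea of removing maximal vertices, are adapted from \cite[chapters 4.3--4.4]{Sz}. The configuration used there is the three-cube of \cite{ACS}. Proposition \ref{closing} parallels the characterization of nilsequences by Host, Kra and Maass \cite{HKM}. Lemma \ref{distal} is known for metric systems, see \cite{HKM} and \cite[Theorem 7.10]{GGY}. We prove it by the filling procedure that Moore used for simplicial groups, see \cite[\S17]{May}. Formula (\ref{ap}) is a relative almost periodicity of the kind studied by Furstenberg \cite{Fur}, Knapp \cite{Kn} and Tao \cite{Tao}.}

\section{Nilspaces and distal actions}

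\subsection{Compact nilspaces}\label{nil}

The following facts are from \cite{ACS}. Detailed proofs are in \cite[\S3.2]{Can1} and \cite[\S\S2.1--2.2]{Can2}. Let $N$ be a compact $k$-step nilspace. For $0\leq j\leq k$ write $y\sim_jy'$ if there are two $(j+1)$-dimensional cubes which take the values $y$ and $y'$ at $[j+1]$ and agree elsewhere. This is an equivalence relation. The quotient $\pi_j:N\to N_j$, with the projected cubes, is a compact $j$-step nilspace. Here $N_0$ is a point and $N_k=N$.

For $1\leq j\leq k$ a compact abelian group $Z_j$ acts freely and continuously on $N_j$, and its orbits are the fibres over $N_{j-1}$. The fibres of $C^m(N_j)\to C^m(N_{j-1})$ are the orbits, under pointwise addition, of the group generated by the maps
\begin{equation}\label{mono}
v\mapsto1_{w\subseteq v}\,z\qquad(z\in Z_j,\ w\subseteq[m],\ |w|\leq j).
\end{equation}
The {\bf Haar measure} on $C^m(N)$ is the unique Borel probability measure whose image in each $C^m(N_j)$ is invariant under adding the maps (\ref{mono}). The Haar measure on the cubes with a given root is characterized in the same way, using only $w\neq\emptyset$.

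\subsection{Cubes of distal actions}

Let an abelian group $A$ act on a compact Hausdorff space $X$ by homeomorphisms $T_s$. The {\bf enveloping semigroup} is the closure of $\{T_s:s\in A\}$ in $X^X$. It is a compact Hausdorff semigroup under composition, and $p\mapsto pq$ is continuous for every $q$. The Ellis--Numakura lemma \cite{Ell} says that every non empty semigroup with these properties contains an idempotent. We call the action {\bf distal} if the identity is the only idempotent of the enveloping semigroup. This agrees with the usual definition, but we do not need that fact.

Fix a point $o$ with dense orbit. The group $C^m(A)$ acts on $X^{\{0,1\}^m}$ vertex by vertex. Let $C^m(X)$ be the orbit closure of the constant map $o$.

\begin{lemma}\label{distal}
If the action is distal then the following hold.
\begin{enumerate}
\item Finitely many $C^m(A)$-translates of any non empty open subset of $C^m(X)$ cover $C^m(X)$.
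\item Every corner in $X$ extends to a cube.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_m$ be the enveloping semigroup of the action of $C^m(A)$. Its elements are systems $(g_v)$ of elements of $G_0$, so its only idempotent is the identity. For $p\in G_m$ the compact semigroup $G_mp$ contains an idempotent, so $p$ has a left inverse. Hence $G_m$ is a group, and $C^m(X)$ is a single orbit of it. In particular every $C^m(A)$-orbit in $C^m(X)$ is dense, and the first statement follows by compactness.

The group $G_m$ permutes the $m$-corners and preserves the property of having an extension. It is thus enough to move a given corner $q$ to the constant corner $o$. Let $Q_i=\{v:i\notin v\}$, and suppose that $q=o$ on $Q_l$ for all $l<i$. As $q$ is a cube on $Q_i$, there is $(g_v)_{v\in Q_i}\in G_{m-1}$ with $g_vq(v)=o$ on $Q_i$. Setting $g_v=g_{v\setminus\{i\}}$ extends it to an element $g\in G_m$. If $v\in Q_l$ and $l<i$, then $q(v)=o=q(v\setminus\{i\})$, and so
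$$g_vq(v)=g_{v\setminus\{i\}}\,q(v\setminus\{i\})=o.$$
Therefore $gq=o$ on $Q_1,\dots,Q_i$. After $m$ such steps the corner is constant.
\end{proof}

\section{Ultra product groups and their convolutions}

\subsection{Measure and topology}\label{ultra}

We regard $\bA^m$ as the ultra product of the groups $A_i^m$, and give it the complete probability measure obtained from their Haar measures by Loeb's construction. The facts below are standard, see \cite{Loeb,Kei,ESz}.

\medskip

\noindent{\bf Integration:}~Every bounded measurable function agrees almost everywhere with an ultra limit of uniformly bounded Borel functions, and integration commutes with such limits. Fubini's theorem holds for bounded measurable functions on $\bA^{l+m}$. Translations preserve the measure, and so do the maps $\bA^l\to\bA^m$ induced by surjective homomorphisms $\mathbb{Z}^l\to\mathbb{Z}^m$. The triangle inequality for $U_n$ passes to the limit, and so does the Gowers--Cauchy--Schwarz inequality
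\begin{equation}\label{GCS}
\Bigl|\E_{x,h}\prod_{v\subseteq[n]}f_v(x+h_v)\Bigr|\leq\prod_{v\subseteq[n]}\|f_v\|_{U_n}.
\end{equation}

\noindent{\bf Continuity:}~A subset of $\bA^m$ is {\bf open} if it is a countable union of ultra products of open sets. A map is {\bf continuous} if preimages of open sets are open. The bounded continuous real functions form a uniformly closed algebra, which contains the ultra limits of uniformly bounded continuous functions. Every countable open cover of $\bA^m$ has a finite subcover. Hence a continuous image of $\bA^m$ in a second countable space is compact.

\medskip

From now on a function on $\bA$ is real valued, measurable and everywhere bounded, unless we say otherwise.

\begin{lemma}\label{box}
Let $I$ be a finite set, $\emptyset\neq v\subseteq I$ and $\|r\|_{U_{|v|}}=0$. For $i\in v$ let $B_i$ be a bounded measurable function of $h\in\bA^I$ which does not depend on $h_i$. Then $\E_h\,r(x+h_v)\prod_{i\in v}B_i(h)=0$ for every $x$.
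\end{lemma}

\begin{proof}
Fix the variables outside $v$. For each $i\in v$ in turn, the Cauchy--Schwarz inequality removes $B_i$ and doubles the variable $h_i$. What remains is $\E_{h,h'}\prod_{w\subseteq v}r(x+h_{v\setminus w}+h'_w)=\|r\|_{U_{|v|}}^{2^{|v|}}=0$.
\end{proof}

\subsection{Algebras of convolutions}\label{alg}

For $n\geq1$, the {\bf convolution} of order $n$ with entries $F=(f_v)_{\emptyset\neq v\subseteq[n]}$ is the function
$$[F](x)=\E_h\prod_{v\neq\emptyset}f_v(x+h_v).$$
It is defined at every point, and for each $v$ it satisfies
\begin{equation}\label{L1}
\sup|[F]|\leq\|f_v\|_1\prod_{w\neq v}\sup|f_w|.
\end{equation}

\begin{definition}
Let $\cR_n$ be the uniformly closed algebra generated by all convolutions of order $n$. Let $\cF_{n-1}$ be the $\sigma$-algebra generated by $\cR_n$.
\end{definition}

The $\cF_k$ are the Fourier $\sigma$-algebras of \cite{Sz}. We do not identify members of $\cR_n$ that agree almost everywhere. Each $\cR_n$ is shift invariant, and $\cR_1$ consists of the constants. By adding entries equal to $1$ we see that $\cR_n\subseteq\cR_{n+1}$.

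\begin{lemma}[Properties of $\cR_n$]\label{basic}
Let $n\geq1$.
\begin{enumerate}
\item Every member of $\cR_n$ is continuous.
\item Every function $f$ satisfies $\|f-\E(f|\cF_{n-1})\|_{U_n}=0$. For every $\epsilon>0$ we can write $f=g+e+r$ with $g\in\cR_n$, $\|e\|_1\leq\epsilon$ and $\|r\|_{U_n}=0$.
\item Every convolution of order $n$ is a uniform limit of convolutions of order $n$ with entries in $\cR_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{L1}) we may replace the entries of $[F]$ by ultra limits without changing any value of $[F]$. Then $[F]$ is an ultra limit of convolutions on the groups $A_i$. These are continuous, by (\ref{L1}) on $A_i$ and approximation of the entries in $L^1$ by continuous functions. This proves the first statement.

The function $r=f-\E(f|\cF_{n-1})$ is orthogonal to the convolution whose entries all equal $r$. This says that $\|r\|_{U_n}=0$. By the monotone class theorem the algebra $\cR_n$ is dense in $L^1(\cF_{n-1})$, and the second statement follows.

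For the third, suppose first that $\|f_v\|_{U_n}=0$ for some $v$. Pick $i\in v$ and put
$$H(h)=\E_y\prod_{w\ni i}f_w(y+h_{w\setminus\{i\}}).$$
The number $\E_hH(h)^2$ is an average as in (\ref{GCS}) which involves $f_v$, so it is zero. Integrating first over $h_i$, we get $[F](x)=0$ for every $x$. For general $F$, decompose one entry as $g+e+r$. By what we just saw and by (\ref{L1}), replacing this entry by $g$ changes $[F]$ uniformly as little as we wish. Now treat the entries one after the other.
\end{proof}

\subsection{Approximation on cubes}\label{approx}

Consider variables $x$ and $h_i$ in $\bA$, where $i$ runs through a finite set $I$. For a family $V$ of subsets of $I$, let $\cP_n(V)$ be the algebra of finite sums of products
$$\prod_{v\in V}g_v(x+h_v),\qquad g_v\in\cR_n.$$
We will use several seminorms on $\cP_n(2^I)$, such as $\E_{x,h}|\Phi|$ and $\sup_x\E_h|\Phi|$. All of them satisfy $\|1\|=1$ and $\|\Phi\Psi\|\leq\|\Phi\|\sup|\Psi|$.

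\begin{definition}
Let $n$ and a seminorm be given. We say that $V$ {\bf determines} the vertex $u\subseteq I$ if $\phi(x+h_u)$ is in the closure of $\cP_n(V)$ for every $\phi\in\cR_n$.
\end{definition}

The closure of $\cP_n(V)$ is an algebra. Indeed, in $\Phi\Psi-PQ=(\Phi-P)\Psi+P(\Psi-Q)$ we may choose first $P$ and then $Q$. This has two consequences. First, determination is transitive: if $V$ determines all members of $W$ and $W$ determines $u$, then $V$ determines $u$. Second, by lemma \ref{basic} it is enough to check the definition when $\phi$ is a convolution of order $n$ with entries in $\cR_n$.

For $u\subseteq[n]$ let $K_u$ be the family of all subsets of $[n]$ other than $u$.

\begin{lemma}[Random cubes]\label{random}
For every $u\subseteq[n]$, the family $K_u$ determines $u$ in the seminorm $\E_{x,h}|\Phi|$.
\end{lemma}

\begin{proof}
Reflections of $\{0,1\}^n$ preserve the measure on $C^n(\bA)$, so we may assume that $u=\emptyset$. Let $[F]$ have entries in $\cR_n$. For all $x$ and $h$ we have
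$$[F](x)=\E_t\prod_{v\neq\emptyset}f_v(x+h_v+t_v).$$
By shift invariance, the product belongs to $\cP_n(K_\emptyset)$ for each fixed $t$. If we replace $\E_t$ by the mean over $l$ independent random values of $t$, then the expected squared error in $L^2(x,h)$ is $O(1/l)$. Some choice of these values does at least as well.
\end{proof}

\begin{corollary}\label{orth}
If $\|r\|_{U_n}=0$ then $\E(r|\cF_{n-1})=0$.
\end{corollary}

\begin{proof}
By (\ref{GCS}) the function $r(x)$ is orthogonal to $\cP_n(K_\emptyset)$. By lemma \ref{random} it is then orthogonal to $\cR_n$.
\end{proof}

\subsection{Strong nilspace factors}\label{strong}

Let $\gamma:\bA\to N$ be a $k$-step nilspace factor and put $\gamma_j=\pi_j\circ\gamma$. It is strong if it has the following properties, where measurability is understood up to null sets.

\medskip

\noindent{\bf 1.)~Measure preserving:}~For every $m$, composition with $\gamma$ takes the measure on $C^m(\bA)$ to the Haar measure on $C^m(N)$.

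\noindent{\bf 2.)~Rooted measure preserving:}~For every $m$ and every $x\in\bA$, the cube $v\mapsto\gamma(x+h_v)$ with random $h\in\bA^m$ has the Haar distribution on the cubes with root $\gamma(x)$.

\noindent{\bf 3.)~Character preserving:}~Let $\chi$ be a non trivial character of $Z_j$, and let $g:N_j\to\mathbb{C}$ be a Borel function with $|g|=1$ and $g(y+z)=\chi(z)g(y)$. Then $g\circ\gamma_j$ is not measurable in $\cF_{j-1}$.

\noindent{\bf 4.)~Factor consistent:}~If $g$ is a bounded Borel function on $N$ and $1\leq i\leq k$, then $\E(g\circ\gamma|\cF_i)$ is measurable with respect to $\gamma_i$.

\medskip

In the language of \cite{Sz}, the third property says that the homomorphism from $\hat{Z}_j$ to the $j$-th order dual group of $\bA$ has trivial kernel.

\section{The main theorem}

Define $\iota:\bA\to\mathbb{R}^{\cR_n}$ by $\iota(x)=(\phi(x))_{\phi\in\cR_n}$, and let $X_n$ be the closure of its image. This is a compact Hausdorff space, which need not be metrizable. Each $\phi\in\cR_n$ extends continuously to $X_n$ as a coordinate function, and we denote the extension by the same letter. Translation by $s\in\bA$ permutes $\cR_n$. It therefore induces a homeomorphism $T_s$ of $X_n$ with $T_s\iota(x)=\iota(x+s)$. We take $o=\iota(0)$, so that $C^m(X_n)$ is the closure of $\{\iota\circ c:c\in C^m(\bA)\}$.

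Theorem \ref{main} will be deduced from the next statement.

\begin{proposition}\label{closing}
Let $n\geq1$.
\begin{enumerate}
\item For every $\phi\in\cR_n$ and $\epsilon>0$ there is $P\in\cP_n(K_{[n]})$ such that
$$|\phi(x+h_{[n]})-P(x,h)|\leq\epsilon\quad\text{for all }x\in\bA,\ h\in\bA^n.$$
\item The action of $\bA$ on $X_n$ is distal.
\end{enumerate}
\end{proposition}

\subsection{Outline of the proof}

We prove proposition \ref{closing} by induction. It is trivial for $n=1$. In steps 2--4 we fix $n\geq2$ and assume it for all smaller orders. These steps gradually strengthen the seminorm in lemma \ref{random}.

\medskip

\noindent{\bf Step 1.~(Removing vertices)}~We show that the proposition for smaller orders allows us to remove vertices of small size from an average.

\medskip

\noindent{\bf Step 2.~(Rooted cubes)}~We make the approximation uniform in the root.

\begin{lemma}\label{rooted}
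For every non empty $u\subseteq[n]$, the family $K_u$ determines $u$ in the seminorm $\sup_x\E_h|\Phi|$.
\end{lemma}

\noindent{\bf Step 3.~(Almost every cube)}~We make it uniform outside a null set.

\begin{lemma}\label{ae}
The family $K_{[n]}$ determines $[n]$ in the seminorm $\operatorname{ess\,sup}_{x,h}|\Phi|$.
\end{lemma}

\noindent{\bf Step 4.~(Every cube)}~Lemma \ref{rooted} implies distality, and distality shows that the null set is empty. This completes the induction.

\medskip

\noindent{\bf Step 5.~(The factor)}~We obtain $N$ by keeping countably many coordinates of $X_{k+1}$, and then we check that this factor is strong.

\subsection{Removing vertices}

Let $J\subseteq I$ be finite sets. We write $\E_J$ for the average over the variables $h_i$ with $i\in J$.

\begin{lemma}\label{remove}
Let $d\leq n$, and assume proposition \ref{closing} for all orders up to $d$. Let $L$ and $M$ be families of subsets of $I$ such that
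\begin{enumerate}
\item each member of $M$ meets $J$, has size at most $d$, and is contained in no member of $L$,
\item each subset of a member of $M$ belongs to $L\cup M$.
\end{enumerate}
Let $\Phi$ be a finite sum of products $\prod_{v\in L\cup M}f_v(x+h_v)$ in which $f_v\in\cR_n$ for $v\in L$. Then for every $\epsilon>0$ there is $\Psi\in\cP_n(L)$ such that, for every $x$, the inequality $|\E_J\Phi-\E_J\Psi|\leq\epsilon$ holds for almost every $(h_i)_{i\notin J}$.
\end{lemma}

\begin{proof}
We use induction on $|M|$, the case $M=\emptyset$ being trivial. We may assume that $\Phi$ is a single product. Take a maximal member $v$ of $M$ and write $\Phi=f_v(x+h_v)\Phi'$. No other member of $L\cup M$ contains $v$. Decompose $f_v=g+e+r$ by lemma \ref{basic}, with order $|v|$.

Fix $x$ and let $W=\E_J(r(x+h_v)\Phi')$. Each factor of $\Phi'$ omits some variable $h_i$ with $i\in v$. So does $W$, because $v$ meets $J$. Lemma \ref{box} gives
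$$\E_hW^2=\E_h\,r(x+h_v)\Phi'W=0,$$
and thus $r$ contributes zero almost everywhere. Again because $v$ meets $J$, the contribution of $e$ is everywhere at most $\|e\|_1\sup|\Phi'|$. We make this less than $\epsilon/3$.

Now apply proposition \ref{closing} to $g\in\cR_{|v|}$ on the cube formed by the subsets of $v$. It approximates $g(x+h_v)$ uniformly by a function $P\in\cP_{|v|}(\{w:w\subsetneq v\})$. Choose $P$ so that $P\Phi'$ is everywhere within $\epsilon/3$ of $g(x+h_v)\Phi'$. The function $P\Phi'$ satisfies the hypotheses with $M\setminus\{v\}$ in place of $M$, and the induction hypothesis with $\epsilon/3$ finishes the proof.
\end{proof}

\begin{corollary}\label{skeleton}
Assume proposition \ref{closing} for all orders up to $d$. Then for every $l$ and all functions $f_v$, the following function belongs to $\cR_d$:
\begin{equation}\label{skel}
x\mapsto\E_h\prod_{v\subseteq[l],\ 0<|v|\leq d}f_v(x+h_v).
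\end{equation}
\end{corollary}

\begin{proof}
Use lemma \ref{remove} with $n=d$, $I=J=[l]$, $L=\{\emptyset\}$ and $M=\{v:0<|v|\leq d\}$. No variable $h_i$ remains, so the approximation holds at every $x$.
\end{proof}

\subsection{Rooted cubes}

In this chapter and the next one, $I$ consists of two copies of $[n]$, with variables $h_1,\dots,h_n$ and $t_1,\dots,t_n$. The set $J$ is the second copy, so $\E_J=\E_t$. A vertex is a pair $(a,b)$ of subsets of $[n]$. It has size $|a|+|b|$ and stands for the point $x+h_a+t_b$. Only pairs with $a\cap b=\emptyset$ are considered.

\begin{proof}[Proof of lemma \ref{rooted}]
By symmetry we may assume that $1\in u$. Let
\begin{align*}
L&=\{(a,\emptyset):a\neq u\}\cup\{(\emptyset,b):b\subseteq[n]\},\\
M&=\{(a,b):a\neq\emptyset,\ b\neq\emptyset,\ 1\notin a,\ |a|+|b|<n\}.
\end{align*}
We claim that $L\cup M$ determines $(u,\emptyset)$ in the seminorm $\sup_x\E_{h,t}|\Phi|$.

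For $i\in[n]$ consider the cube $c_i$ with root $x+h_i$ and sides
$$t_1,\ \dots,\ t_{i-1},\ t_i-h_i,\ h_{i+1},\ \dots,\ h_n.$$
For every fixed $x$ it is uniformly distributed in $C^n(\bA)$. By lemma \ref{random}, each of its vertices is determined by the others in our seminorm. These vertices are the pairs $(a,b)$ with
$$a\subseteq\{i,\dots,n\},\qquad b\subseteq\{1,\dots,i\},\qquad i\in a\cup b.$$
Put $w_i=([n]\setminus[i],[i])$. If $i\geq2$, then $c_i$ contains $w_{i-1}$ and $w_i$, and its other vertices belong to $L\cup M$. Since $w_n\in L$, it follows that $L\cup M$ determines $w_{n-1},\dots,w_1$ in turn. The cube $c_1$ contains $(u,\emptyset)$ and $w_1$, and its other vertices also belong to $L\cup M$. This proves the claim.

Given $\phi\in\cR_n$, choose $\Phi\in\cP_n(L\cup M)$ with $\sup_x\E_{h,t}|\phi(x+h_u)-\Phi|\leq\epsilon$. Lemma \ref{remove} applies with $d=n-1$. Its second condition holds because no member of $M$ contains $(u,\emptyset)$. We obtain $\Psi\in\cP_n(L)$ with
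$$\sup_x\E_h|\phi(x+h_u)-\E_t\Psi|\leq2\epsilon.$$
The function $\E_t\Psi$ is a sum of terms $[G](x)\prod_{a\neq u}g_a(x+h_a)$, where $g_a\in\cR_n$ and $[G]$ is a convolution of order $n$. As $u\neq\emptyset$, it belongs to $\cP_n(K_u)$.
\end{proof}

\subsection{Almost every cube}

\begin{proof}[Proof of lemma \ref{ae}]
Let $V$ be the family of pairs of size less than $n$, and write $a^c=[n]\setminus a$. We claim that, in the seminorm $\sup_{x,h}\E_t|\Phi|$, the family $V$ determines $(a,a^c)$ for every $a\neq[n]$.

We use induction on $|a|$. Consider the cube with root $x+h_a$ whose $i$-th side is $t_i-h_i$ for $i\in a$, and $t_i$ for $i\notin a$. For all fixed $x$ and $h$ its sides are uniformly distributed in $\bA^n$. Its vertex at $w\subseteq[n]$ is $(a\setminus w,w)$. By lemma \ref{rooted} with $u=a^c$, the vertex $(a,a^c)$ is determined by the other vertices of this cube. Those with $w\not\supseteq a^c$ belong to $V$. Those with $w\supsetneq a^c$ are the pairs $(w^c,w)$ with $w^c\subsetneq a$, and $V$ determines them by induction. This proves the claim.

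Let $[F]$ be a convolution of order $n$ with entries in $\cR_n$. Using $t_i-h_i$ as the variables of integration, we have
$$[F](x+h_{[n]})=\E_t\prod_{b\neq\emptyset}f_b(x+h_{b^c}+t_b).$$
By the claim there is $\Phi\in\cP_n(V)$ such that $|[F](x+h_{[n]})-\E_t\Phi|\leq\epsilon$ for all $x$ and $h$. Apply lemma \ref{remove} with $d=n-1$, $L=\{(a,\emptyset):a\neq[n]\}$ and $M=V\setminus L$. The resulting function $\Psi$ does not depend on $t$. It belongs to $\cP_n(K_{[n]})$, and it is within $2\epsilon$ of $[F](x+h_{[n]})$ almost everywhere.
\end{proof}

\subsection{Every cube}

\begin{proof}[Proof of proposition \ref{closing}]
We start with distality. Let $\phi=[F]$ be a convolution of order $n$ with entries $f_v\in\cR_n$ and $|f_v|\leq1$, and let $\epsilon>0$. Lemma \ref{rooted} gives finitely many functions $\alpha_j,g_{j,v}\in\cR_n$, where we may take $|g_{j,v}|\leq1$, such that
$$\sup_x\E_h\Bigl|f_{[n]}(x+h_{[n]})-\sum_j\alpha_j(x)\prod_{0<|v|<n}g_{j,v}(x+h_v)\Bigr|\leq\epsilon.$$
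For $s\in\bA$, apply this to the cube with root $x+s$ and sides $h_1-s,h_2,\dots,h_n$. Its vertex at $v$ is $x+h_v$ if $1\in v$, and $x+s+h_v$ otherwise. In particular its last vertex is still $x+h_{[n]}$. Multiplying by $\prod_{0<|v|<n}f_v(x+h_v)$ and averaging over $h$, we get
\begin{equation}\label{ap}
\Bigl|\phi(x)-\sum_j\alpha_j(x+s)\beta_{j,s}(x)\Bigr|\leq\epsilon\quad\text{for all }x,s\in\bA.
\end{equation}
Here $|\beta_{j,s}|\leq1$, and $\beta_{j,s}$ has the form (\ref{skel}) with $d=n-1$. Hence $\beta_{j,s}\in\cR_{n-1}$. By continuity, (\ref{ap}) remains true when $x$ and $x+s$ are replaced by $y\in X_n$ and $T_sy$.

Let $\theta$ be an idempotent in the enveloping semigroup of $X_n$. The projection $X_n\to X_{n-1}$ is onto and commutes with the action. So $\theta$ induces an idempotent in the enveloping semigroup of $X_{n-1}$, and this is the identity by induction. Thus $\beta_{j,s}(\theta y)=\beta_{j,s}(y)$ for all $y\in X_n$, and (\ref{ap}) gives
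$$|\phi(y)-\phi(\theta y)|\leq2\epsilon+\sum_j|\alpha_j(T_sy)-\alpha_j(T_s\theta y)|.$$
Let $T_s$ tend to $\theta$ along a net. Both $T_sy$ and $T_s\theta y$ tend to $\theta y$, so the sum tends to zero. As $\epsilon$ was arbitrary, $\phi(\theta y)=\phi(y)$. The functions $\phi$ that we considered generate $\cR_n$, and hence $\theta y=y$. The action is distal.

For the first statement let $\phi\in\cR_n$. By lemma \ref{ae} there is $P\in\cP_n(K_{[n]})$ such that the set $B$ of cubes in $\bA$ with $|\phi(x+h_{[n]})-P(x,h)|>\epsilon$ has measure zero. The same inequality defines an open subset of $C^n(X_n)$ whose preimage in $C^n(\bA)$ is $B$. If $B$ were not empty, then by lemma \ref{distal} finitely many translates of $B$ would cover $C^n(\bA)$. This is impossible for a null set.
\end{proof}

\subsection{The nilspace factor}

We turn to theorem \ref{main}. Let $X=X_{k+1}$. For $S\subseteq\cR_{k+1}$ let $\rho_S:X\to\mathbb{R}^S$ be the projection. An $X$-valued map $q$ on the vertices $v\neq[m]$ is called an {\bf $S$-corner} if, on each face $\{v:i\notin v\}$, the map $\rho_S\circ q$ is the projection of a cube of $X$.

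\begin{lemma}\label{finite}
For every $m\geq1$, $\epsilon>0$ and finite $S_1\subseteq\cR_{k+1}$ there is a finite $S_2\subseteq\cR_{k+1}$ with the following property. For every $m$-dimensional $S_2$-corner $q$ there is $c\in C^m(X)$ with $|\phi(c(v))-\phi(q(v))|<\epsilon$ for all $\phi\in S_1$ and $v\neq[m]$.
\end{lemma}

\begin{proof}
The maps $q$ that satisfy the conclusion form an open set. By proposition \ref{closing} and lemma \ref{distal}, it contains all corners of $X$. The sets of $S_2$-corners are compact, and they decrease as the finite set $S_2$ grows. Since $C^{m-1}(X)$ is closed, their intersection is the set of corners. So one of them lies in the open set.
\end{proof}

Choose a countable set $S\subseteq\cR_{k+1}$ with the following properties.
\begin{enumerate}
\item[(a)] The real and imaginary parts of $\E(f|\cF_k)$ are $L^1$ limits of members of $S$.
\item[(b)] $S$ contains $1$ and is closed under multiplication. It contains every function (\ref{skel}) with $1\leq d\leq k$ and entries in $S$.
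\item[(c)] If $n\leq k+1$ and $\phi\in S\cap\cR_n$, then for every rational $\epsilon>0$ the function $P$ in proposition \ref{closing} can be built from members of $S$.
\item[(d)] For every $m$, rational $\epsilon>0$ and finite $S_1\subseteq S$, the set $S_2$ in lemma \ref{finite} can be chosen inside $S$.
\end{enumerate}
To find $S$, start with a countable set satisfying (a). For a countable set, the requirements (b), (c) and (d) call for only countably many new members of $\cR_{k+1}$. Add them, repeat countably many times, and take the union.

Let $\gamma=\rho_S\circ\iota$ and $N=\gamma(\bA)$, and let $C^m(N)=\{\gamma\circ c:c\in C^m(\bA)\}$. The map $\gamma$ has countably many continuous coordinates, so it is continuous. The same is true of the maps that it induces on $C^m(\bA)\cong\bA^{m+1}$. Hence $N$ and the sets $C^m(N)$ are compact and metrizable. By density they equal the projections of $X$ and $C^m(X)$.

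The first two nilspace axioms are inherited from $\bA$. Given a corner in $N$, lift each of its vertices to $X$. The result is an $S_2$-corner for every $S_2\subseteq S$. By (d) the given corner is a limit of restrictions of cubes of $N$, and by compactness it extends to a cube. By (c), two cubes in $C^{k+1}(N)$ that agree outside $[k+1]$ are equal. Thus $\gamma$ is a $k$-step nilspace factor.

By (a) there is a bounded Borel function $g:N\to\mathbb{C}$ with $\E(f|\cF_k)=g\circ\gamma$ almost everywhere. Lemma \ref{basic}, applied to the real and imaginary parts of $f$, gives $\|f-g\circ\gamma\|_{U_{k+1}}=0$.

\subsection{The factor is strong}

It remains to verify the four properties of chapter \ref{strong}. We use the notation of chapter \ref{nil}.

\medskip

\noindent{\bf Rooted measure preserving.}~Fix $1\leq j\leq k$, $x\in\bA$ and $z\in Z_j$. Let $\nu_x^m$ be the distribution on $C^m(N_j)$ of the cube $v\mapsto\gamma_j(x+h_v)$ with random $h\in\bA^m$. We have to show that $\nu_x^m$ is invariant under adding the maps (\ref{mono}) with $w\neq\emptyset$. We write $\nu+q$ for the image of a measure $\nu$ under addition of $q$.

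Choose $x'\in\bA$ with $\gamma_j(x')=\gamma_j(x)+z$. Then $\gamma(x)\sim_{j-1}\gamma(x')$, so (c) with $n=j$ gives $\phi(x)=\phi(x')$ for all $\phi\in S\cap\cR_j$. By (b) and corollary \ref{skeleton}, this applies to every function (\ref{skel}) with $d=j$ and entries in $S$. The Stone--Weierstrass theorem now shows that, for every $l$, the two random systems
\begin{equation}\label{same}
\bigl(\gamma(x+h_v)\bigr)_{v\subseteq[l],\ 0<|v|\leq j}\qquad\text{and}\qquad\bigl(\gamma(x'+h_v)\bigr)_{v\subseteq[l],\ 0<|v|\leq j}
\end{equation}
have the same distribution.

Consider the polynomial $p(r)=\sum_{i=0}^j(-1)^i\binom{r}{i}$. It satisfies $p(0)=1$ and $p(1)=\dots=p(j)=0$. The map
$$q(v)=p(|v|)z=\sum_{|w|\leq j}(-1)^{|w|}1_{w\subseteq v}\,z$$
is a sum of maps (\ref{mono}), so $\nu_x^l+q$ is a measure on $C^l(N_j)$. By (\ref{same}) it has the same marginal as $\nu_{x'}^l$ on the vertices of size at most $j$, the root included. By uniqueness of completion, a cube of $N_j$ is determined by its values at these vertices. Restriction to them is thus a homeomorphism of the compact space $C^l(N_j)$ onto its image, and we conclude that
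$$\nu_{x'}^l=\nu_x^l+q.$$

Now take positive integers $a_1,\dots,a_m$ with sum $l$, and split $[l]$ into blocks of these sizes. Restrict the last equation to the vertices that are unions of blocks. The sums of the $h_i$ over the blocks are uniformly distributed in $\bA^m$, and so
$$\nu_{x'}^m=\nu_x^m+q_a,\qquad\text{where}\quad q_a(v)=p\Bigl(\sum_{i\in v}a_i\Bigr)z.$$
The left hand side does not depend on $a$. Hence $\nu_x^m$ is invariant under the group generated by the differences $q_a-q_{a'}$. Taking a forward difference in the parameter $a_i$ multiplies $q_a(v)$ by $1_{i\in v}$ and replaces $p$ by its forward difference. The $j$-th difference of $p$ is the constant $(-1)^j$. Thus $j$ differences, in parameters $a_{i_1},\dots,a_{i_j}$, produce the map
$$v\mapsto(-1)^j\,1_{\{i_1,\dots,i_j\}\subseteq v}\,z.$$
The indices may repeat, so every set $w$ with $1\leq|w|\leq j$ occurs here. This is the required invariance.

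\medskip

\noindent{\bf Measure preserving.}~Restrict a random $(m+1)$-dimensional cube with root $x$ to the face $\{v:m+1\in v\}$. This gives a uniformly distributed member of $C^m(\bA)$. On this face the maps (\ref{mono}) with $\emptyset\neq w\subseteq[m]$ keep their form, and $w=\{m+1\}$ gives the constant map $z$. So the distribution of the image in $C^m(N_j)$ is invariant under all the maps (\ref{mono}).

\medskip

\noindent{\bf Character preserving.}~Let $g$ be a bounded Borel function on $N_j$ with mean zero on every $Z_j$-orbit. Taking $m=j$ and $w=[j]$ in (\ref{mono}), we see that $Z_j$ can act on the last vertex of a random $j$-dimensional cube without changing its distribution. Averaging over this action gives $\|g\circ\gamma_j\|_{U_j}=0$. By corollary \ref{orth},
\begin{equation}\label{vert}
\E(g\circ\gamma_j|\cF_{j-1})=0.
\end{equation}
For complex $g$ we apply this to the real and imaginary parts. The functions $g$ in the third property have mean zero on every orbit, and they have modulus one. So (\ref{vert}) shows that $g\circ\gamma_j$ is not measurable in $\cF_{j-1}$.

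\medskip

\noindent{\bf Factor consistent.}~The values at the vertices $v\neq\emptyset$ separate the points of $C^{i+1}(N_i)$. Let $\psi$ be a continuous real function on $N_i$. By the Stone--Weierstrass theorem, $\psi(c(\emptyset))$ is a uniform limit on $C^{i+1}(N_i)$ of sums of products $\prod_{v\neq\emptyset}\psi_v(c(v))$ with continuous $\psi_v$. Put $c(v)=\gamma_i(x+h_v)$ and average over $h$. This shows that $\psi\circ\gamma_i\in\cR_{i+1}$, so $\gamma_i$ is measurable in $\cF_i$.

Given a bounded Borel function $g=g_k$ on $N$, define $g_{j-1}$ on $N_{j-1}$ by averaging $g_j$ over the $Z_j$-orbits. Then
$$g\circ\gamma=g_i\circ\gamma_i+\sum_{j=i+1}^k(g_j\circ\gamma_j-g_{j-1}\circ\gamma_{j-1}).$$
By (\ref{vert}) each term of the sum has zero conditional expectation on $\cF_{j-1}$, and hence on $\cF_i$. Therefore $\E(g\circ\gamma|\cF_i)=g_i\circ\gamma_i$. This completes the proof of theorem \ref{main}.\hfill$\square$

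\begin{remark}
Any countable subset of $\cR_{k+1}$ can be put into $S$ at the start. So every separable sub $\sigma$-algebra of $\cF_k$ is contained, up to null sets, in the $\sigma$-algebra of a strong $k$-step nilspace factor. This is the strengthened form that \cite{Sz} calls the third version of the main theorem.
\end{remark}

\end{document}
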